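# A short proof of Logan's theorem on divisors of Brill–Noether type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Eisenbud and Harris [EH2] showed that the Brill–Noether divisors on $\overline{\mathcal M}_g$ have proportional classes. They later showed that the corresponding classes on $\overline{\mathcal M}_{g,1}$ lie in a plane [EH3, Thm. 4.1]. Logan [L1] determined the span of these classes for any number of marked points. This paper gives a simpler proof of his result, which we now state. The genus $g$ is always at least $3$.

**Definition.** Choose integers $r,d\ge 1$ and ramification sequences $Z_1,\dots,Z_n$ of length $r+1$ with
$$g-(r+1)(g-d+r)-\sum_j |Z_j|=-1,$$
where $|Z_j|$ is the sum of the entries of $Z_j$. The associated *Brill–Noether locus* is the closed subset of $\mathcal M_{g,n}$ of curves that have a $g^r_d$ with ramification at least $Z_j$ at each $p_j$. A *divisor of Brill–Noether type* is the closure in $\overline{\mathcal M}_{g,n}$ of a codimension-one component of such a locus. The classes of these divisors span the *Brill–Noether subspace* $\mathcal B_n\subset\operatorname{Pic}\overline{\mathcal M}_{g,n}\otimes\mathbf Q$.

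**Theorem 1.1** (Logan). *The space $\mathcal B_1$ has dimension $2$. For $n>2$, the space $\mathcal B_n$ is spanned by pullbacks of divisors of Brill–Noether type under the forgetful maps to $\overline{\mathcal M}_{g,2}$.*

**Corollary 1.2.** *We have $\dim\mathcal B_n=1+n+\binom n2$, except when $n=0$ and $g+1$ is prime.*

We prove both in Logan's more precise form, which gives coordinates on $\mathcal B_n$ (Theorem 3.1).

The lower bound in [L1] uses the classes of the Brill–Noether and Weierstrass divisors, together with an enumerative formula for pencils that is applied separately in odd and even genus. The case where $g+1$ is prime is deferred there. The one-pointed classes needed for it are computed in [L2, Thm. 4.5] and, more generally, in [FT]. The upper bound in [L1] is proved for $n=1$, then for $n=2$, and then by induction, using a lemma on colliding marked points.

Here the lower bound comes from two pencils present on every pointed curve, $|K-(g-2)p|$ and $|(g+1)p|$. We work on the complement of the Brill–Noether loci, so there are no linear series to count and no multiplicities to determine. The argument is the same in every genus. For the upper bound, one identity shows that the boundary coefficients are the weights of cuts in a complete graph on $g+n$ vertices. This graph has $1+n+\binom n2$ kinds of edges, and all $n$ are treated at once.

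*Attributions.* The two kinds of test family in Section 3 go back to [EH2] and are also used in [L1]. The intersection formula for the first kind, and our convention for coefficients, are those of Gibney, Keel and Morrison [GKM, Thm. 2.1], following Faber. Lemma 3.3 is a numerical version of the known relations in $\operatorname{Pic}\overline{\mathcal M}_{0,m}$ [AC2, Thm. 2.2], which Fedorchuk [F, §2] expresses in terms of cuts. The Chern class method of Proposition 2.5 is Mumford's [Mum]. The two-pointed divisor we use is among the pullbacks of theta divisors studied by Müller [Mü], but we do not need his class formula.

## 2. The One-Pointed Case

We work with moduli stacks over an algebraically closed field of characteristic $0$, and from now on Picard groups have rational coefficients. We begin with the standard facts that will be used.

Write $N=\{1,\dots,n\}$. Let $\lambda$ be the Hodge class, $\psi_j$ the cotangent class at $p_j$, and $\delta_0$ the class of curves with a nonseparating node. Let $\delta_{i;S}=\delta_{g-i;N\setminus S}$ be the class of curves with a node that cuts off genus $i$ and the marked points in $S$. Let $\omega_j$ be the pullback of $\omega=\psi_1$ from $\overline{\mathcal M}_{g,1}$ under the map that keeps only $p_j$, so that
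$$\psi_j=\omega_j+\sum_{S\ni j,\ |S|\ge2}\delta_{0;S}.$$

**Theorem 2.1** ([AC1, Thm. 2]). *The classes $\lambda$ and $\psi_j$ and the classes of the boundary divisors form a basis of $\operatorname{Pic}\overline{\mathcal M}_{g,n}$.*

Replacing the $\psi_j$ by the $\omega_j$ gives another basis, which we call *standard*.

**Definition.** Let $\mathcal E_n$ be the span of all boundary classes other than the $\delta_{0;\{j,k\}}$.

A forgetful map $\overline{\mathcal M}_{g,n}\to\overline{\mathcal M}_{g,m}$ pulls back $\lambda$, $\delta_0$ and $\omega_j$ to the classes of the same names. It pulls back $\delta_{i;S}$ to the sum of the distinct $\delta_{i;S\cup S'}$, where $S'$ runs over sets of forgotten points. Hence it takes $\mathcal E_m$ into $\mathcal E_n$, and it preserves $\delta_{0;\{j,k\}}$ modulo $\mathcal E_n$. It also takes $\mathcal B_m$ into $\mathcal B_n$, since we may put $Z_j=0$ at the forgotten points.

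**Theorem 2.2** ([EH2, §2]; [AC2, Thm. 2.2]). *The group $\operatorname{Pic}\overline{\mathcal M}_{2,1}$ has basis $\lambda,\psi,\delta_1$, and $\delta_0=10\lambda-2\delta_1$. The closure $\mathcal W$ of the locus of Weierstrass points is an irreducible divisor of class $3\psi-\lambda-\delta_1$.*

A nodal curve is *tree-like* if every node lying on two different components is separating. If a linear series has vanishing orders $a_0<\dots<a_r$ at a smooth point, its *weight* there is $\sum(a_i-i)$. From the theory of limit linear series we need only the existence of limits.

**Theorem 2.3** ([EH1, §2]; [EH2, §1]). *Suppose that a tree-like stable curve lies in the closure of the Brill–Noether locus with data $r,d,Z_j$. After chains of smooth rational curves are inserted at separating nodes if necessary, each component carries a torsion-free sheaf of rank $1$ and degree $d$ and an $(r+1)$-dimensional space of its sections, such that:*

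1. *the weight at $p_j$ is at least $|Z_j|$;*
2. *the two weights at each separating node add up to at least $(r+1)(d-r)$.*

The sheaves are line bundles except possibly at nonseparating nodes. At those nodes one leaves the total space of the degeneration unresolved and extends the line bundle as a reflexive sheaf.

Call a component a *tail* if it has no marked points and meets the rest of the curve in one point. The next proposition is the elementary part of [EH2, Thm. 1.1], and we include the proof.

**Proposition 2.4.** *Let $X$ be a tree-like stable pointed curve. Suppose that each component of positive arithmetic genus is either a tail of arithmetic genus $1$, or a smooth tail of genus $2$ attached at a non-Weierstrass point. Then $X$ is not in the closure of any Brill–Noether locus.*

*Proof.* Suppose that it is, take the series of Theorem 2.3, and put $m=(r+1)(d-r)$. We claim that on a component of arithmetic genus $h$, the weights at the marked points and separating nodes total at most $m-rh$. For $h=0$ this follows from the Plücker formula, which says that a $g^r_d$ on $\mathbf P^1$ has total weight $m$.

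On a tail attached at $q$, let $L$ be the sheaf and $a_0<\dots<a_r\le d$ the vanishing orders at $q$. The sheaf $M=L(-a_{r-1}q)$ has two independent sections.

- If $h^1(M)=0$, Riemann–Roch gives $d-a_{r-1}\ge h+1$. Thus $a_i-i\le d-r-h$ for $i<r$, while $a_r-r\le d-r$.
- Otherwise $M$ embeds in the dualizing sheaf, which forces $h=2$ and $M=K$. As $q$ is not a Weierstrass point, $(a_{r-1},a_r)=(d-2,d-1)$. Three sections require degree at least $4$, so $a_i-i\le d-r-2$ for $i\le r-2$.

In both cases the claim follows by summing over $i$.

If there are $c$ components, there are $c-1$ separating nodes. Adding over the components gives $\sum|Z_j|+(c-1)m\le cm-rg$. But the definition of a Brill–Noether locus says that $\sum|Z_j|=m-rg+1$. ∎

In particular, Brill–Noether loci are proper subsets, so every irreducible divisor contained in one is a component of it. Note also that every boundary divisor contains a curve as in the proposition. Thus defining the loci on $\overline{\mathcal M}_{g,n}$ by limit series, as in [L1], produces no further divisors.

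We now take $n=1$. Let $U\subset\mathcal M_{g,1}$ be the complement of the two Brill–Noether loci with $r=1$ and
$$d=g,\quad Z_1=(0,g-1),\qquad\text{or}\qquad d=g-1,\quad Z_1=(0,g-3).$$
For $(C,p)\in U$ and any $x\in C$, neither $gp$ nor $(g-2)p+x$ moves in a pencil. By Riemann–Roch,
$$h^0(K_C-gp)=0,\qquad h^0(K_C-(g-2)p-x)=1.\tag{1}$$
Let $\pi:\mathcal C\to U$ be the universal curve, $\sigma$ its section, and $K$ its relative canonical class.

**Proposition 2.5.** *We have $\operatorname{Pic}U=0$.*

*Proof.* By Theorem 2.1, it suffices to show that $\lambda$ and $\omega$ vanish on $U$.

The first equation of (1) shows that $V_k=\pi_*\mathcal O(K-k\sigma)$ is a vector bundle of rank $g-k$ for $0\le k\le g$. The quotient $V_{k-1}/V_k$ is the line bundle $\sigma^*\mathcal O(K-(k-1)\sigma)$, of class $k\omega$. Therefore
$$\lambda=c_1(V_0)=\tbinom{g+1}2\,\omega,\qquad c_1(V_{g-2})=(2g-1)\,\omega.$$

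Put $V=V_{g-2}$ and $L=K-(g-2)\sigma$, so that $V$ has rank $2$ and $L$ has degree $g$ on the fibers. The second equation of (1) says that $\pi^*V\to\mathcal O(L)$ is surjective. Its kernel is a line bundle, so $L\cdot(\pi^*c_1(V)-L)=\pi^*c_2(V)$. Pushing forward gives
$$\pi_*(L^2)=g\,c_1(V)=g(2g-1)\,\omega.$$
On the other hand, Mumford's relation $\pi_*(K^2)=12\lambda$ [Mum] and the equalities $\pi_*(K\cdot\sigma)=-\pi_*(\sigma^2)=\omega$ give
$$\pi_*(L^2)=12\lambda-g(g-2)\,\omega.$$
Hence $12\lambda=3g(g-1)\,\omega$. Since also $12\lambda=6g(g+1)\,\omega$, we get $\omega=\lambda=0$. ∎

A class that vanishes on an open set is a combination of the divisorial components of the complement. For $U\subset\overline{\mathcal M}_{g,1}$, these components are boundary divisors and divisors of Brill–Noether type. Thus
$$\operatorname{Pic}\overline{\mathcal M}_{g,1}=\mathcal B_1+\mathcal E_1.\tag{2}$$
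So $\dim\mathcal B_1\ge2$, whether or not $g+1$ is prime. The reverse inequality is part of the next theorem.

## 3. The General Case

**Theorem 3.1.** *Unless $n=0$ and $g+1$ is prime,*
$$\operatorname{Pic}\overline{\mathcal M}_{g,n}=\mathcal B_n\oplus\mathcal E_n.$$
*Equivalently, projection in the standard basis maps $\mathcal B_n$ isomorphically onto the span of $\lambda$, the $\omega_j$ and the $\delta_{0;\{j,k\}}$. For $n\ge2$, the space $\mathcal B_n$ is spanned by the pullbacks of $\mathcal B_2$.*

*Proof.* We first prove surjectivity, beginning with $n=2$. The universal curve $\mathcal C$ is the inverse image of $U$ in $\overline{\mathcal M}_{g,2}$, and on it $K=\omega_2$ and $\sigma=\delta_{0;\{1,2\}}$. The divisorial components of its complement have classes in $\mathcal B_2+\mathcal E_2$.

For $(C,p)\in U$, equation (1) gives $h^0(gp)=1$ and $h^0((g+1)p)=2$. So $|(g+1)p|$ is a pencil with vanishing orders $0$ and $g+1$ at $p$. Let $H=\pi_*\mathcal O((g+1)\sigma)$. The Wronskian of this family of pencils is a section of
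$$\mathcal O(K+2(g+1)\sigma)\otimes\pi^*(\det H)^{-1}.$$
Its divisor is $g\sigma+R$, with $R$ disjoint from $\sigma$. As $\operatorname{Pic}U=0$, we obtain
$$R=\omega_2+(g+2)\,\delta_{0;\{1,2\}}\qquad\text{in }\operatorname{Pic}\mathcal C.$$
Now $R$ lies in the Brill–Noether locus with $r=1$, $d=g+1$, $Z_1=(0,g)$ and $Z_2=(0,1)$. Hence $\omega_2+(g+2)\delta_{0;\{1,2\}}$ belongs to $\mathcal B_2+\mathcal E_2$. So do $\lambda$, $\omega_1$ and $\omega_2$, by pulling back (2). It follows that $\operatorname{Pic}\overline{\mathcal M}_{g,2}=\mathcal B_2+\mathcal E_2$.

For $n\ge2$, let $\mathcal P_n\subseteq\mathcal B_n$ be the span of the pullbacks of $\mathcal B_2$. Modulo $\mathcal E_n$, each of $\lambda$, $\omega_j$ and $\delta_{0;\{j,k\}}$ is a pullback from $\overline{\mathcal M}_{g,2}$. Therefore
$$\operatorname{Pic}\overline{\mathcal M}_{g,n}=\mathcal P_n+\mathcal E_n.\tag{3}$$

We turn to injectivity, for any $n\ge0$. Write a divisor class as
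$$D=a\lambda-b_0\delta_0+\sum_j b_{0;\{j\}}\psi_j-\sum b_{i;S}\,\delta_{i;S},$$
with each boundary divisor appearing once. Extend the notation by $b_{0;\emptyset}=0$ and $b_{i;S}=b_{g-i;N\setminus S}$, and abbreviate $b_1=b_{1;\emptyset}$ and $b_2=b_{2;\emptyset}$.

Let $G$ be a set of $g$ elements, which will index elliptic tails, and put $I=G\sqcup N$. For $T\subseteq I$, define
$$b(T)=b_{|T\cap G|;\,T\cap N}.$$
Then $b(\emptyset)=0$ and $b(T)=b(I\setminus T)$.

**Lemma 3.2.** *Let $D\in\mathcal B_n$. For pairwise disjoint $T_1,T_2,T_3\subseteq I$, we have*
$$b(T_1\cup T_2\cup T_3)=\sum_{s<t}b(T_s\cup T_t)-\sum_s b(T_s).\tag{4}$$
*Moreover,*
$$a=5b_1-2b_2,\qquad 6b_0=3b_1-b_2.\tag{5}$$

*Proof.* By linearity, we may assume that $D$ is a divisor of Brill–Noether type. For nonempty $T\subset I$, to *attach $T$* at a point of a curve will mean the following.

- If $T=\{j\}\subseteq N$, label the point $p_j$.
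- If $T$ is a single element of $G$, glue on a fixed elliptic curve.
- Otherwise, glue on a fixed $\mathbf P^1$ that carries the marked points of $T\cap N$ and $|T\cap G|$ elliptic tails.

Let $T_4$ be the complement of $T_1\cup T_2\cup T_3$. If one of the four sets is empty, (4) follows from $b(\emptyset)=0$ and $b(T)=b(I\setminus T)$. Otherwise attach $T_1,\dots,T_4$ along the four sections of the universal curve over $\overline{\mathcal M}_{0,4}$. By Proposition 2.4 the resulting family misses $D$, so $D$ has degree $0$ on it.

The classes $\lambda$ and $\delta_0$ have degree $0$ on this family. The $s$th section has self-intersection $-1$, so it contributes $b(T_s)$ to the degree of $D$, whether it is a marked point or a node. The three singular fibers of the universal curve contribute $-b(T_s\cup T_t)$ for $1\le s<t\le3$. Since $b(T_4)=b(T_1\cup T_2\cup T_3)$, this proves (4).

Next, choose distinct $u,v\in G$, and define $\gamma:\overline{\mathcal M}_{2,1}\to\overline{\mathcal M}_{g,n}$ by attaching $I\setminus\{u,v\}$ at the marked point. By Proposition 2.4, $\gamma^{-1}(D)$ misses $\mathcal M_{2,1}\setminus\mathcal W$. It also misses the pointed $\mathbf P^1$ with two nodal tails of arithmetic genus $1$, a curve that lies on both boundary divisors. So $\gamma^*D$ is a multiple of $\mathcal W$. By Theorem 2.2,
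$$\gamma^*D=a\lambda-b_0\delta_0-b_1\delta_1+b_2\psi=(a-10b_0)\lambda+(2b_0-b_1)\delta_1+b_2\psi.$$
Comparing with $3\psi-\lambda-\delta_1$ gives $a-10b_0=2b_0-b_1=-b_2/3$, which is (5). ∎

Now give the edge $uv$ of the complete graph on $I$ the weight
$$w_{uv}=\tfrac12\bigl(b(\{u\})+b(\{v\})-b(\{u,v\})\bigr).$$

**Lemma 3.3.** *If (4) holds, then $b(T)$ is the total weight of the edges leaving $T$:*
$$b(T)=\sum_{u\in T,\ v\notin T}w_{uv}.$$

*Proof.* By induction on $|T|$,
$$b(T)=\sum_{u\in T}b(\{u\})-2\sum_{\{u,v\}\subseteq T}w_{uv},$$
because both sides satisfy (4) and they agree when $|T|\le2$. Subtract this formula for $I\setminus\{u\}$ from the formula for $I$. Since $b(I)=0$ and $b(I\setminus\{u\})=b(\{u\})$, the result is $b(\{u\})=\sum_{v\ne u}w_{uv}$. Substituting this back proves the lemma. ∎

The function $b$ is invariant under permutations of $G$. So all edges within $G$ have the same weight $w$, and all edges from $G$ to a given $j\in N$ have the same weight $w_j$.

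Suppose that $D\in\mathcal B_n\cap\mathcal E_n$. Then $a=0$, and $b(\{j\})=b(\{j,k\})=0$ for $j,k\in N$. Hence every $w_{jk}$ is $0$, and Lemma 3.3 gives $gw_j=b(\{j\})=0$. Only $w$ remains, so $b_1=(g-1)w$ and $b_2=2(g-2)w$. By (5),
$$0=a=5b_1-2b_2=(g+3)\,w.$$
Thus all the weights vanish, and so do all the $b(T)$. By (5) again, $b_0=0$. We have shown that $\mathcal B_n\cap\mathcal E_n=0$.

Together with (2) and (3), this gives the direct sum decomposition for every $n\ge1$. It also gives $\mathcal P_n=\mathcal B_n$ for $n\ge2$, since $\mathcal P_n\subseteq\mathcal B_n$ and both are complements of $\mathcal E_n$.

Finally, let $n=0$, so that $\mathcal E_0$ has codimension $1$. When $g+1$ is composite, there exists a divisor of Brill–Noether type on $\overline{\mathcal M}_g$ [EH2, Thm. 1]. We quote this classical fact, as [L1] does, and use it only in this unpointed case. The class of such a divisor is nonzero by projectivity, which completes the proof. ∎

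Theorem 1.1 and Corollary 1.2 follow, since $\mathcal E_n$ has codimension $1+n+\binom n2$.
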